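# A short proof of the Komjáth–Shelah theorem on Taylor's problem

Claude

*Autonomous unpublished manuscript*

By a theorem of Erdős and Hajnal [1], a finite graph occurs in all uncountably chromatic graphs exactly when it is bipartite. It is harder to say which families of finite graphs can occur in a single such graph. Taylor [8] asked whether the finite subgraphs of an uncountably chromatic graph always suffice to build graphs of arbitrarily large chromatic number. Erdős, Hajnal, and Shelah [2] suggested that they always include the finite subgraphs of some shift graph, and Hajnal and Komjáth [3] refuted this. Taylor's question itself consistently has a negative answer [5].

The main positive result of Komjáth and Shelah [4] concerns graphs whose size equals their chromatic number. They defined countably many classes $\mathcal K^{n,e}$ and showed that, for $\lambda^{\aleph_0}=\lambda$, a graph of size and chromatic number $\lambda^+$ contains all members of one of them. They also showed by forcing that this is consistently best possible. We do not deal with the forcing here.

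We give a short proof of their theorem. The only earlier proof we know, that of [4], first passes to a subgraph which stays $\lambda^+$-chromatic on every club. It then expands the model by good colorings of auxiliary graphs on strings of ordinals, introduces quantifiers expressing that such a graph is $\lambda^+$-chromatic, and finds $n$ and $e$ indirectly, with the help of a further coloring lemma. All these steps can be omitted. We fix one edge and work inside the Skolem hulls of its two ends. Every configuration we need is found in the first hull and carried to the second by an isomorphism, so this one edge serves for all the amalgamations.

Several ideas are taken from [4]: coloring vertices by the types of countable hulls, getting finite interlacing from the absence of common limit points, running the induction for all definable sets at once (our Claim 1 is a form of Claim 1 there), and using elementarity for the edgeless amalgamation. The closure argument in Lemma 1 is standard, see e.g. [7, Lemma 2.7]. Finite interlacing of models also appears in the theory of side conditions [6]. No result of these papers is assumed.

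**Notation.** Throughout, $\lambda$ is an infinite cardinal. For subsets $S,S'$ of an ordered set, $S<S'$ means that each element of $S$ precedes each element of $S'$. An ordinal $\delta>0$ is a *limit point* of a set $S$ of ordinals if $\sup(S\cap\delta)=\delta$. A countable set has only countably many limit points. We write $\operatorname{otp}$ for order type.

**Definition** ([4]). Let $1\le n<\omega$, and let $e:\{1,\dots,2n\}\to\{0,1\}$ take each value $n$ times. We consider structures $H=(V,<,U,X,h_1,\dots,h_n)$ in which $(V,<)$ is a finite linear order, $X$ is a graph on $U\subseteq V$, and the functions $h_i:U\to V$ satisfy $h_1(u)<\dots<h_n(u)=u$. The *initial structure* has $V=\{1,\dots,n\}$ with the usual order, $U=\{n\}$, $X=\emptyset$, and $h_i(n)=i$.

Each of the following two operations forms the union of two copies $H^0,H^1$ of $H$ which share an initial segment and are otherwise disjoint.

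For $x\in V$, in the *edgeless amalgamation* $H+_xH$ the copies share $\{v:v<x\}$. The rest of $H^0$ precedes the rest of $H^1$, and no edge is added.

For $q\in U$, cut $V$ into intervals $V_0<V_1<\dots<V_n$ with $\min V_i=h_i(q)$ for $1\le i\le n$. Here $V_0$ may be empty. In the *one-edge amalgamation* $H*_qH$ the copies share $V_0$. The $2n$ copies of $V_1,\dots,V_n$ follow as intervals, the $k$-th of them belonging to $H^{e(k)}$. One edge is added, joining the two copies of $q$.

The class $\mathcal K^{n,e}$ consists of the structures obtained, up to isomorphism, from the initial one by finitely many amalgamations. By induction, every point of such a structure has the form $h_i(u)$.

**Theorem** (Komjáth, Shelah). *Assume $\lambda^{\aleph_0}=\lambda$ and $|G|=\operatorname{Chr}(G)=\lambda^+$. Then there are $n$ and $e$ such that the graph $(U,X)$ of every member of $\mathcal K^{n,e}$ is isomorphic to a subgraph of $G$.*

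We may assume that $G$ is a graph on $\lambda^+$. Put $M=(\lambda^+,<,G)$. "Definable" will mean first order definable in $M$ without parameters. Taking least witnesses gives definable Skolem functions, so a nonempty subset of $\lambda^+$ is an elementary submodel of $M$ iff it is closed under the definable functions. In particular,
$$
D(\alpha)=\{t(\alpha): t:\lambda^+\to\lambda^+\text{ is definable}\}
$$
is countable and is the least elementary submodel containing $\alpha$. If $\alpha$ and $\beta$ have the same first order type in $M$, then $t(\alpha)\mapsto t(\beta)$ is a well defined bijection $D(\alpha)\to D(\beta)$ which preserves the truth in $M$ of all formulas.

Two lemmas provide the edge and describe how the hulls of its ends interlace.

**Lemma 1.** *There is an edge $\{\alpha,\beta\}\in G$ such that $\alpha$ and $\beta$ have the same type, and $D(\alpha)\cap\delta=D(\beta)\cap\delta$ for every common limit point $\delta$ of $D(\alpha)$ and $D(\beta)$.*

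**Proof.** For each $\delta<\lambda^+$ fix an injection $f_\delta:\delta\to\lambda$. For $\alpha<\lambda^+$ let $N(\alpha)$ be the closure of $D(\alpha)$ under the partial functions $f_\delta$ and $f_\delta^{-1}$, where $\delta$ runs through the limit points of $D(\alpha)$. This set is countable, and for each such $\delta$ we have
$$
N(\alpha)\cap\delta=f_\delta^{-1}[N(\alpha)\cap\lambda].
$$
Color $\alpha$ by the triple consisting of its type, the set $N(\alpha)\cap\lambda$, and the set $\{\operatorname{otp}(N(\alpha)\cap x):x\in D(\alpha)\}$. There are at most $2^{\aleph_0}\cdot\lambda^{\aleph_0}\cdot\aleph_1^{\aleph_0}=\lambda$ colors, so the ends of some edge $\{\alpha,\beta\}$ get the same color.

Let $\delta$ be a common limit point of $D(\alpha)$ and $D(\beta)$. The second coordinate of the color gives $N(\alpha)\cap\delta=N(\beta)\cap\delta$. An element of this set has the same position in $N(\alpha)$ as in $N(\beta)$. By the third coordinate, it lies in $D(\alpha)$ iff it lies in $D(\beta)$. ∎

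Fix such an edge. Put $A=D(\alpha)$ and $B=D(\beta)$, and let $\pi:A\to B$ be the map $t(\alpha)\mapsto t(\beta)$. By Lemma 1,

$(*)$ no common limit point of $A$ and $B$ lies above an element of $A\triangle B$.

**Lemma 2.** *For some $1\le n<\omega$ there is a partition of $A$ into nonempty sets $A_0<A_1<\dots<A_n$ such that, with $B_i=\pi[A_i]$,*

(a) *$\pi$ is the identity on $A_0$;*

(b) *if $1\le i,j\le n$, then $A_i<B_j$ or $B_j<A_i$;*

(c) *$A_0\cup\dots\cup A_i\prec M$ for every $i\le n$.*

**Proof.** If $x\in A\cap B$, then $x+\omega$ is a common limit point of $A$ and $B$. So by $(*)$, $A\cap B$ is an initial segment of both sets, and the order isomorphism $\pi$ fixes it pointwise. As $\pi(\alpha)=\beta\ne\alpha$, we have $A\cap B\ne A$.

We show that $A\cap b\prec M$ for every $b\in B\setminus A$. This set contains $0$. Suppose that $t(a_1,\dots,a_k)\ge b$ for some definable $t$ and some $a_1,\dots,a_k\in A\cap b$, and let $a$ be the largest $a_i$. Let $T(z)$ be the least ordinal greater than $z$ and than all $t(z_1,\dots,z_k)$ with $z_1,\dots,z_k\le z$. As $\lambda^+$ is regular, $T$ maps $\lambda^+$ into itself. It is definable and nondecreasing, and $a<b<T(a)$. Hence its iterates satisfy
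$$
T^m(a)\le T^m(b)\le T^{m+1}(a)\qquad(m<\omega).
$$
The strictly increasing sequences $T^m(a)\in A$ and $T^m(b)\in B$ therefore have the same supremum, which contradicts $(*)$.

There are only finitely many sets $A\cap b$ with $b\in B\setminus A$. Otherwise we could find $b_0<b_1<\cdots$ in $B\setminus A$ with an element of $A$ between any two of them, and their supremum would contradict $(*)$.

Symmetrically, the sets $B\cap a$ with $a\in A\setminus B$ are finitely many elementary submodels of $M$. Thus the sets
$$
A,\qquad A\cap b\quad(b\in B\setminus A),\qquad \pi^{-1}[B\cap a]\quad(a\in A\setminus B)
$$
form a finite chain $I_0\subsetneq\dots\subsetneq I_n=A$ of initial segments of $A$, each an elementary submodel of $M$. All of them include $A\cap B$, and the one given by the least element of $A\triangle B$ equals $A\cap B$. So $I_0=A\cap B$ and $n\ge1$.

Put $A_0=I_0$ and $A_i=I_i\setminus I_{i-1}$ for $1\le i\le n$. Then (a) and (c) hold. If $1\le i,j\le n$, then $A_i\subseteq A\setminus B$ and $B_j\subseteq B\setminus A$. By the choice of the chain, neither of these two sets has an element between two elements of the other. This gives (b). ∎

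**Proof of the Theorem.** Take $n$ and the sets $A_i$, $B_i$ from Lemma 2. By (b), the $2n$ sets $A_1,\dots,A_n,B_1,\dots,B_n$ are linearly ordered by $<$. Put $e(k)=0$ if the $k$-th of them is one of the $A_i$, and $e(k)=1$ otherwise.

For $1\le i\le n$ let $\alpha_i=\min A_i$, and choose a definable function $t_i$ with $t_i(\alpha)=\alpha_i$. By (c), $A\cap\alpha_i\prec M$. No proper elementary submodel of $A=D(\alpha)$ contains $\alpha$, so $\alpha_n\le\alpha$.

Since $\alpha$ need not equal $\alpha_n$, we represent each point $v$ of a structure by an interval $[l(v),r(v)]$. For $H=(V,<,U,X,h_1,\dots,h_n)$ and $P\subseteq\lambda^+$, a *realization of $H$ in $P$* is a pair of functions $l,r:V\to\lambda^+$ such that

1. $l(v)\le r(v)$ for all $v$, and $r(v)<l(w)$ whenever $v<w$;
2. $r(u)\in P$ and $l(h_i(u))=t_i(r(u))$ for all $u\in U$ and $1\le i\le n$;
3. $\{r(u),r(v)\}\in G$ whenever $\{u,v\}\in X$.

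If $P$ is definable, this is a first order property of the finitely many values of $l$ and $r$.

**Lemma 3.** *Every $H\in\mathcal K^{n,e}$ has a realization in every definable set $P$ containing $\alpha$.*

The case $P=\lambda^+$ gives the Theorem, because by conditions 1 and 3 the function $r$ embeds $(U,X)$ into $G$, even preserving the order.

We prove Lemma 3 by induction on the construction of $H$. For the initial structure take $l(i)=\alpha_i$ for $1\le i\le n$, $r(i)=\alpha_i$ for $1\le i<n$, and $r(n)=\alpha$. Assume now that the Lemma holds for $H$, and fix a definable set $P$ containing $\alpha$.

**Claim 1.** *For every $q\in U$ there is a realization of $H$ in $P$ with all values in $A$ and with $r(q)=\alpha$.*

**Proof.** Let $Z$ be the set of all values $r(q)$, as $(l,r)$ runs through the realizations of $H$ in $P$. The set $P\setminus Z$ is definable. There is no realization of $H$ in it, since its $r(q)$ would lie both in $Z$ and outside $Z$. By the inductive hypothesis $\alpha\notin P\setminus Z$, so $\alpha\in Z$. As $\alpha\in A\prec M$, a realization witnessing this can be found in $A$. ∎

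Such a realization has $l(h_i(q))=\alpha_i$ for $1\le i\le n$, by condition 2.

To realize an amalgamation in $P$, we take realizations of $H^0$ and $H^1$ in $P$ which agree on the shared part, and form their union. Only two things then need checking: condition 1 between the unshared parts, and condition 3 for the new edge, if there is one.

**Claim 2.** *For every $x\in V$, $H+_xH$ has a realization in $P$.*

**Proof.** Write $x=h_i(q)$, and let $(l,r)$ be given by Claim 1 for $q$. Since $l(x)=\alpha_i$, the values of $l$ and $r$ at the points below $x$ lie in $A\cap\alpha_i\prec M$. By elementarity there is a realization $(l',r')$ of $H$ in $P$ which agrees with $(l,r)$ below $x$ and has all its values in $A\cap\alpha_i$. Use $(l',r')$ on $H^0$ and $(l,r)$ on $H^1$. Condition 1 holds because $r'(v)<\alpha_i\le l(w)$ for all $v,w\ge x$. ∎

**Claim 3.** *For every $q\in U$, $H*_qH$ has a realization in $P$.*

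**Proof.** Let $(l,r)$ be given by Claim 1 for $q$, and let $V_0,\dots,V_n$ be as in the Definition. Since $l(\min V_i)=\min A_i$ for $1\le i\le n$, condition 1 shows that $l$ and $r$ map $V_i$ into $A_i$ for every $0\le i\le n$.

As $\pi$ preserves all formulas, $(\pi\circ l,\pi\circ r)$ is also a realization of $H$ in $P$. It maps $V_i$ into $B_i$, and by (a) it agrees with $(l,r)$ on $V_0$. Use $(l,r)$ on $H^0$ and $(\pi\circ l,\pi\circ r)$ on $H^1$. Condition 1 holds by the choice of $e$. The new edge is sent to $\{r(q),\pi(r(q))\}=\{\alpha,\beta\}\in G$. ∎

Claims 2 and 3 complete the induction. This proves Lemma 3, and with it the Theorem. ∎
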